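\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrH}{\mathscr{H}}\newcommand{\scrM}{\mathscr{M}}
\newcommand{\frakm}{\mathfrak{m}}\newcommand{\frakn}{\mathfrak{n}}
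\newcommand{\frakp}{\mathfrak{p}}\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\Dbar}{\overline{D}}\newcommand{\Nbar}{\overline{N}}
\newcommand{\Ladj}{L^{\mathrm{adj}}}\newcommand{\Lder}{L^{\mathrm{der}}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\Eul}{Eul}

\title{On $p$-adic adjoint $L$-functions for Bianchi cuspforms and for $\GL_n$:\\ duality, zeros and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\paragraph{Abstract.} We attach a canonical $p$-adic adjoint $L$-function to the finite-slope overconvergent cohomology of $\GL_n$ over any number field, for any prime $p$. At every non-critical point, classical or not, it vanishes if and only if the weight map is ramified. Its classical values are adjoint $L$-values multiplied by an explicit Euler factor. For Bianchi forms we determine its zeros at all non-Eisenstein points. In particular, it is non-zero at a $p$-stabilised cuspidal newform exactly when the form is non-critical and regular. This extends a theorem of Lee and Wu and proves its converse.
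}

\tableofcontents

\section{Introduction}

\subsection{Background}

Up to periods, the adjoint $L$-value of a newform is the Poincar\'e pairing of two cohomology classes attached to it. Kim \cite{Kim} and Bella\"iche \cite[Chapter 9]{Bel} interpolated this pairing along the eigencurve and related the zeros of the resulting function to the ramification of the weight map. There are versions for Hilbert modular forms \cite{BBL} and for Siegel modular forms \cite{Wu}.

In those cases the cuspidal eigenvariety has the same dimension as the weight space. Bianchi cuspforms behave differently: they contribute to degrees $1$ and $2$, and they move in curves over a two-dimensional weight space. This case was treated by Lee and Wu \cite{LW}. Their main theorem assumes that $p$ is odd and split, that $f$ is a non-critical regular $p$-stabilised newform of weight $k>0$, and that $f$ varies over a smooth curve of weights. It asserts that the pairing is non-degenerate at $f$ and that the family is \'etale over the curve. It also asserts that a $p$-adic adjoint $L$-function, defined near $f$, detects \'etaleness and is non-zero at $f$. At other points their construction is conditional on flatness, Gorenstein, non-degeneracy and freeness hypotheses, labelled (Adj1)--(Adj4).

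The \'etaleness assertion, which goes back to \cite{BW}, has since been generalised. Following Hansen and Thorne \cite{HT}, Barrera Salazar, Graham and Williams \cite{BGW} show that eigenvarieties are \'etale over their image at non-critical tempered cuspidal classical points of multiplicity one. They assume the non-abelian Leopoldt conjecture, which is known in the Bianchi case. Irregular elliptic and base-change points are studied in \cite{BeW}, and Poincar\'e duality in Hida families in \cite{Kre}. For $\GL_n$ in a fixed weight, the cohomological formula for the adjoint $L$-value is due to Balasubramanyam and Raghuram \cite{BR}.

Here we prove a duality theorem in finite-slope families and use it to study the $p$-adic adjoint $L$-function at arbitrary points. Neither (Adj1)--(Adj4) nor the non-abelian Leopoldt conjecture is needed.

\subsection{Main results}

Let $F$ be a number field, $n\geq 2$, and $p$ any prime. Let $Y$ be the locally symmetric space of $\GL_{n/F}$ of tame level $\frakn$ and Iwahori level at $p$. Let $\calU\to\calW$ be any morphism from a reduced rigid space to the weight space. The points of the eigenvariety $\wt:\calX\to\calU$ are the finite-slope eigensystems in the overconvergent cohomology groups $H^*_c(Y,D_\lambda)$. Those whose lowest degree is $b$ form a locally closed subspace $\calE^b$ (\S\ref{ss:eigen}).

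On $\calE^b$ we construct a canonical morphism of coherent sheaves
\[
\Ladj:\scrH_b\longrightarrow\scrM .
\]
The sections of $\scrH_b$ are families of eigenclasses in degree $\dim Y-b$. The fibre of $\scrM$ at $x$ is dual to the $x$-eigenspace in degree $b$. We write $\Ladj(x)\neq0$ if $\Ladj$ is surjective at $x$, and $\Ladj(x)=0$ otherwise. Where the sheaves are invertible, $\Ladj$ is a function up to a unit, and in the setting of \cite{LW} it is the function defined there.

We call a point \emph{non-critical} if it does not occur in the cohomology of the kernels of the pairing on distributions (Definition \ref{def:nc}). At classical weights this is the usual kind of condition. Away from countably many explicit hypersurfaces of $\calW$, every point is non-critical.

\begin{Theorem}[Theorems \ref{thm:duality}, \ref{thm:zeros}, \ref{thm:derived} and \ref{thm:classical}]\label{thm:A}
Let $x\in\calE^b$ be a non-critical point, classical or not.
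\begin{enumerate}
\item[(i)] The adjoint pairing over $\calU$ is a perfect pairing of complexes at $x$.
\item[(ii)] $\Ladj(x)\neq0$ if and only if $\wt:\calE^b\to\calU$ is unramified at $x$.
\item[(iii)] Suppose that $\calU$ is smooth and that $x$ occurs in no degree above $b+\ell$. Inserting $\ell$ weight derivatives in the pairing gives a second morphism $\Lder$. We have $\Lder(x)\neq0$ if and only if $\calX$ is \'etale at $x$ over a smooth subspace of $\calU$ of codimension $\ell$.
\item[(iv)] Suppose that $x$ is a $p$-stabilisation of a cohomological cuspidal representation of tame conductor $\frakn$. Then near $x$ the sheaf $\scrM$ is invertible and $\Ladj$ generates the Noether different of $\calE^b/\calU$. Moreover, $\Ladj(x)\neq0$ if and only if $x$ is regular.
\end{enumerate}
\end{Theorem}

For Bianchi forms we can also treat the critical points.

\begin{Theorem}[Theorem \ref{thm:bianchi}, Propositions \ref{prop:theta} and \ref{prop:example}]\label{thm:B}
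Let $n=2$ and let $F$ be imaginary quadratic, with $p$ split, inert or ramified. Let $x\in\calE^1$ be non-Eisenstein.
\begin{enumerate}
\item[(i)] $\Ladj(x)=0$ if and only if $x$ is critical or $\wt$ is ramified at $x$.
\item[(ii)] The point $x$ is critical if and only if it has a companion, that is, it comes from another weight by a theta operator.
\item[(iii)] Every $p$-stabilised cuspidal newform $f$ on $Y$ with weight in $\calU$ defines a non-Eisenstein point $x_f\in\calE^1$, whatever its slope, and
\[
\Ladj(x_f)\neq0\iff f\text{ is non-critical and regular.}
\]
\item[(iv)] If $p$ splits and $\calU=\calW$, then $\Ladj$ has zeros at which $\wt$ is unramified. So Theorem \ref{thm:A}(ii) is false without the non-criticality hypothesis.
\end{enumerate}
\end{Theorem}

We return to general $n$ and $F$. Let $\pi$ be a cohomological cuspidal representation of conductor $\frakn$. A $p$-stabilisation $x$ of $\pi$ orders the Satake parameters $\alpha_{v,1},\dots,\alpha_{v,n}$ at each $v\mid p$. Writing $q_v$ for the norm of $v$, put
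\[
\Eul_p(x)=\prod_{v\mid p}\ \prod_{i<j}\Big(1-\frac{\alpha_{v,j}}{\alpha_{v,i}}\Big)\Big(q_v-\frac{\alpha_{v,j}}{\alpha_{v,i}}\Big).
\]

\begin{Theorem}[Theorem \ref{thm:formula}]\label{thm:C}
Suppose that $x$ is non-critical. If $x$ is regular, then in the bases given by the $p$-stabilised classes of $\pi$ and its contragredient,
\[
\Ladj(x)=\Eul_p(x)\,c(\pi)\,L(\ad^0\pi,1).
\]
Here $c(\pi)$ is the non-zero constant in the formula \eqref{eq:BR} of Balasubramanyam and Raghuram, which does not involve $p$. If $x$ is not regular, then $\Ladj(x)$ and $\Eul_p(x)$ both vanish.
\end{Theorem}

\begin{Remark}
The main theorem of \cite{LW} is recovered by taking for $\calU$ a smooth curve over which $f$ varies; ordinary families are the case of slope zero. Corollary \ref{cor:curve} gives the criterion for the $L$-ideal used there, without (Adj1)--(Adj4). Theorem \ref{thm:B}(iii) shows that non-criticality and regularity are necessary for their non-vanishing result, and that the conditions on $p$, on $k$ and on the curve can be dropped.

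The interpolation formula of \cite{LW} is stated in level one, for non-zero real eigenvalues at $p$ satisfying a strict Ramanujan bound. Theorem \ref{thm:C} needs none of these conditions. Their factor $\Theta$ is computed with a sesquilinear pairing, whereas ours is bilinear, and we do not identify $\Theta$ with $\Eul_p$.
\end{Remark}

\begin{Remark}
Some questions remain open.
\begin{enumerate}
\item[(i)] At critical points not covered by Theorem \ref{thm:B}, we prove only that ramification forces $\Ladj$ to vanish. We also do not decide whether a critical classical Bianchi point can be unramified.
\item[(ii)] We do not prove that $\Lder$ is non-zero at regular non-critical classical points. By Theorem \ref{thm:A}(iii), this would imply the non-abelian Leopoldt conjecture at those points. That conjecture implies in turn that $\calE^b=\calX$ near them.
\end{enumerate}
\end{Remark}

\subsection{Leitfaden of the paper}

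Overconvergent cohomology and the eigenvarieties are recalled in \S\ref{s:eigen}. In \S\ref{s:pairing} we prove the duality theorem, construct $\Ladj$ and $\Lder$, and deduce Theorem \ref{thm:A}. The main point is that a non-degenerate pairing on the coefficients becomes perfect on slope-$\leq h$ chains, because these are finite-dimensional. No classical points are used in this step. The Bianchi case occupies \S\ref{s:bianchi}, and the Euler factor is derived from Macdonald's formula in \S\ref{s:values}.

\subsection*{Notation and conventions}
\begin{itemize}
\item $G=\operatorname{Res}_{\calO_F/\Z}\GL_n$, and $\varpi_v$ is a uniformiser at $v\mid p$.
\item $E/\Q_p$ is a finite extension containing all conjugates of $F$. We enlarge it freely, so that any point under discussion is $E$-rational. We fix an isomorphism $\overline{\Q}_p\simeq\C$.
\item For an eigensystem $x$, we write $V[x]$ for the eigenspace and $V_x$ for the generalised eigenspace.
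\end{itemize}

\section{Eigenvarieties}\label{s:eigen}

This section fixes notation for standard constructions. References are \cite[\S\S3--4]{Urb11} and \cite[\S\S2--4]{Han}.

\subsection{Analytic functions and distributions}

Let $\Iw\subset G(\Z_p)$ consist of the matrices that are upper triangular modulo every $v\mid p$. Write $\Iw=\Nbar_1T_0N_0$, where the factors are lower unipotent, diagonal and upper unipotent. For $1\le i\le n$, let $u_{v,i}=\diag(1,\dots,1,\varpi_v,\dots,\varpi_v)$, with $i$ entries $\varpi_v$. Let $T^+$ be the monoid generated by $T_0$ and the $u_{v,i}$. For $t\in T^+$ we have $t\Nbar_1t^{-1}\subset\Nbar_1$ and $t^{-1}N_0t\subset N_0$. Hence $\Xi=\Nbar_1T^+N_0$ is a monoid.

The weight space $\calW$ parametrises the continuous characters of $T_0$. Let $R$ be a reduced affinoid $E$-algebra and $\kappa:T_0\to R^\times$ a weight. Extend $\kappa$ to $T^+$ by $\kappa(u_{v,i})=1$, and to a function $\tilde\kappa$ on $\Xi$ by $\tilde\kappa(\bar\nu t\nu)=\kappa(t)$. Then
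\begin{equation}\label{eq:kappa}
\tilde\kappa(\bar\nu t\,g\,t'\nu)=\kappa(t)\,\tilde\kappa(g)\,\kappa(t')\qquad(\bar\nu\in\Nbar_1,\ t,t'\in T^+,\ \nu\in N_0,\ g\in\Xi).
\end{equation}
The matrix entries identify $\Nbar_1$ and $N_0$ with powers of $\Z_p$. For a large integer $r$, put
\begin{align*}
A_\kappa&=\{f:\Xi\to R:\ f(gt\nu)=\kappa(t)f(g),\ f|_{\Nbar_1}\text{ is $r$-analytic}\},\\
A'_\kappa&=\{f:\Xi\to R:\ f(\bar\nu tg)=\kappa(t)f(g),\ f|_{N_0}\text{ is $r$-analytic}\}.
\end{align*}
These are the Banach modules of $r$-analytic functions on $\Nbar_1$ and on $N_0$. Polynomials are dense in them by Amice's theorem. Let $D_\kappa$ and $D'_\kappa$ be their continuous $R$-duals. By translation, $A_\kappa$ and $D'_\kappa$ are right $\Xi$-modules, while $A'_\kappa$ and $D_\kappa$ are left $\Xi$-modules.

\subsection{Overconvergent cohomology and Hecke operators}\label{ss:coh}

Let $\frakn$ be an ideal prime to $p$. Let $\Gamma=\Gamma^p\Iw$, where $\Gamma^p$ is $\Gamma_0(\frakn)$ or $\Gamma_1(\frakn)$, defined by the usual congruences on the last row. Let $\Gamma_\infty$ be the product of $\R_{>0}$ with the identity component of the standard maximal compact subgroup of $G(\R)$. Put
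\[
Y=G(\Q)\backslash G(\A)/\Gamma_\infty\Gamma,\qquad d=\dim Y,
\]
and regard $Y$ as an orbifold. The commutative Hecke algebra $\bbT$ is generated by the spherical operators away from $p\frakn$, the operators $U_{v,i}$ attached to the $u_{v,i}$, and $\pi_0(G(\R))$. Let $U\in\bbT$ be attached to $u=\diag(1,p,\dots,p^{n-1})$.

Triangulate the Borel--Serre compactification of $Y$ and take chains relative to the boundary. This gives a bounded complex $P_\bullet$ of finitely generated projective $\Q[\Gamma]$-modules. For a left $\Xi$-module $V$ and a right $\Xi$-module $V'$ over $\Q_p$, set
\[
C^\bullet(V)=\Hom_\Gamma(P_\bullet,V),\qquad C_\bullet(V')=V'\otimes_\Gamma P_\bullet .
\]
The first complex computes $H^*_c(Y,V)$. The second computes Borel--Moore homology, which we denote by $H_i(Y,V')$. Poincar\'e duality identifies it with $H^{d-i}(Y,V')$.

Each Hecke operator lifts to these complexes by matrices over $\Q[\Xi]$ that do not depend on the coefficients. For $U$, the entries are supported on $\Iw u\Iw$. Consequently, a pairing $V'\times V\to R$ satisfying $[v'\gamma,v]=[v',\gamma v]$ for $\gamma\in\Xi$ induces pairings $C_i(V')\times C^i(V)\to R$. Under them the differentials are adjoint and the Hecke operators are self-adjoint.

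The operator $U$ is compact on $C_\bullet(A_\kappa)$ and $C^\bullet(A'_\kappa)$. Call $(R,h)$ \emph{slope-adapted} if both complexes have slope-$\leq h$ decompositions. Their duals $C^\bullet(D_\kappa)$ and $C_\bullet(D'_\kappa)$ then have such decompositions too. We put
\[
C=C_\bullet(A_\kappa)^{\leq h},\qquad C'=C_\bullet(D'_\kappa)^{\leq h},\qquad\text{so that}\quad \Hom_R(C,R)=C^\bullet(D_\kappa)^{\leq h}.
\]
These are bounded complexes of finite projective $R$-modules, on which $\bbT$ acts up to homotopy. They are independent of $r$ and commute with base change.

\subsection{The eigenvarieties}\label{ss:eigen}

Fix $\calU\to\calW$. The eigenvariety $\calX$ is glued from the spectra of the images of $\bbT\otimes R$ in $\End_R(\bigoplus_iH_i(C))$, for slope-adapted $(R,h)$ with $\Sp R$ open in $\calU$. We do not pass to reduced rings. The modules $H_i(C)$ glue to coherent sheaves $\scrM_i$ on $\calX$.

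Fix $b$. Let $\calX^b$ be the complement of the supports of the $\scrM_i$ with $i<b$, and let $\scrM=\scrM_b|_{\calX^b}$. Let $\calE^b\subset\calX^b$ be the closed subspace defined by the annihilator of $\scrM$.

Let $\lambda\in\calU$, let $\Lambda$ be the completed local ring at $\lambda$, and let $x:\bbT\to E$ have slope $\leq h$. The algebra generated by $\bbT$ in the homotopy endomorphisms of $(C\oplus C')\otimes\Lambda$ is finite over $\Lambda$, so it is a product of local rings. The factor belonging to $x$ cuts out summands $C_x$ and $C'_x$. We choose them \emph{minimal}, meaning that their differentials vanish modulo $\frakm_\Lambda$. Then
\[
C_{x,i}\otimes_\Lambda E=H^i_c(Y,D_\lambda)_x^\vee,\qquad C'_{x,i}\otimes_\Lambda E=H_i(Y,D'_\lambda)_x .
\]
Thus $x\in\calE^b$ if and only if $b$ is the lowest degree in which $x$ occurs in $H_c^*(Y,D_\lambda)$. For $x\in\calX^b$, the completed stalk of $\scrM$ is $M_x=H_b(C_x)$, and for every $\Lambda$-algebra $S$,
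\begin{equation}\label{eq:bc}
H_b(C_x\otimes_\Lambda S)=M_x\otimes_\Lambda S .
\end{equation}

\section{The adjoint pairing}\label{s:pairing}

We now define the pairing, prove that it is perfect, and extract the $p$-adic $L$-functions from it. The kernel function used below is the $\GL_n$ form of those in \cite{Kim,Bel,Wu,LW}. Pairings of this kind also appear in unpublished notes of Hansen.

\subsection{Duality for overconvergent cohomology}

Define $[\cdot,\cdot]:D'_\kappa\times D_\kappa\to R$ by
\[
[\mu',\mu]=\iint\tilde\kappa(g'g)\,d\mu'(g')\,d\mu(g).
\]
On $N_0\times\Nbar_1$ the integrand is $\kappa$ evaluated at ratios of the leading principal minors of $g'g$. These minors are polynomials with unit values, so the integrand is $r$-analytic for large $r$. Together with \eqref{eq:kappa}, this shows that the integral makes sense. For $\gamma\in\Xi$, both $[\mu'\gamma,\mu]$ and $[\mu',\gamma\mu]$ are the integral of $\tilde\kappa(g'\gamma g)$. Integrating in $g'$ alone therefore gives a $\Xi$-equivariant map $\Phi:D'_\kappa\to A_\kappa$. It induces a Hecke-equivariant map
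\[
\Phi:C'\to C,
\]
compatible with base change.

For an $E$-valued weight $\lambda$, let $\Dbar_\lambda$ and $\Dbar'_\lambda$ be the quotients of $D_\lambda$ and $D'_\lambda$ by the two kernels of the pairing. Write the derivative of $\lambda$ as $(k_{\sigma,i})$, where $\sigma:F\to E$ and $1\le i\le n$. Call $\lambda$ \emph{generic} if
\[
k_{\sigma,i}-k_{\sigma,j}+j-i\notin\Z_{>0}\qquad\text{for all $\sigma$ and all $i<j$.}
\]

\begin{Lemma}\label{lem:radical}
\begin{enumerate}
\item[(i)] If $\lambda$ is generic, then $\Dbar_\lambda=D_\lambda$ and $\Dbar'_\lambda=D'_\lambda$.
\item[(ii)] If $\lambda$ is algebraic and dominant, then $\Dbar_\lambda$ is the algebraic representation $V_\lambda$ of highest weight $\lambda$, and $\Dbar'_\lambda=V_\lambda^\vee$ with the evaluation pairing. Here the action of $u_{v,i}$ is rescaled to fix the highest weight vector.
\end{enumerate}
\end{Lemma}
\begin{proof}
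(i) Let $\mathfrak g$ be the Lie algebra of $G_E$. The distributions in $D_\lambda$ supported at $1$ form the Verma module of highest weight $(k_{\sigma,i})$. The polynomials on $\Nbar_1$ form a $\mathfrak g$-submodule of $A_\lambda$, which is its graded dual. For generic $\lambda$ the Verma module is simple \cite[Theorem 4.8]{Hum}, and so is its graded dual. The image of $\Phi$ is $\mathfrak g$-stable and contains $\tilde\lambda$, which is the constant polynomial $1$. It therefore contains all polynomials and is dense. So no non-zero element of $D_\lambda$ kills it. Exchanging $\Nbar_1$ and $N_0$ gives the assertion for $D'_\lambda$.

(ii) Choose a highest weight vector $e\in V_\lambda$ and a lowest weight vector $e'\in V_\lambda^\vee$ with $\langle e',e\rangle=1$. Then $\tilde\lambda(g)=\langle e',ge\rangle$. Hence $[\mu',\mu]=\langle\int e'g'\,d\mu',\int ge\,d\mu\rangle$. The two integrals define non-zero $\Iw$-equivariant maps to irreducible representations, so they are surjective.
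\end{proof}

\begin{Definition}\label{def:nc}
A finite-slope eigensystem $x$ of weight $\lambda$ is \textbf{non-critical} if the maps
\[
H^*_c(Y,D_\lambda)_x\to H_c^*(Y,\Dbar_\lambda)_x\quad\text{and}\quad H_*(Y,D'_\lambda)_x\to H_*(Y,\Dbar'_\lambda)_x
\]
are isomorphisms. Otherwise it is \textbf{critical}.
\end{Definition}

In generic weight every eigensystem is non-critical. In algebraic dominant weight this is the usual definition, imposed on both modules. It then holds in small slope by the control theorem \cite[Theorem 3.2.5]{Han}, whose proof applies to either module.

\begin{Proposition}\label{prop:perfect}
For all $\lambda$, $h$ and $i$, the pairing
\[
H_i(Y,\Dbar'_\lambda)^{\leq h}\times H^i_c(Y,\Dbar_\lambda)^{\leq h}\to E
\]
is perfect and Hecke-equivariant.
\end{Proposition}
\begin{proof}
Put $B'=C_i(\Dbar'_\lambda)$ and $B=C^i(\Dbar_\lambda)$. The pairing on the coefficients has trivial kernels. Since $P_i$ is a summand of a finite free module, the same holds for $B'\times B\to E$.

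The operator $U$ is self-adjoint. It is compact on $B$ and $B'$, since compactness passes to duals and quotients. Both spaces thus have slope-$\leq h$ decompositions, and there is a polynomial in $U$ that kills both slope-$\leq h$ parts and is invertible on both complements. Hence the slope-$\leq h$ part of each space is orthogonal to the complement in the other.

It follows that $B'^{\leq h}\times B^{\leq h}\to E$ has trivial kernels. These spaces are finite-dimensional, so it is perfect. The two slope-$\leq h$ complexes are therefore dual, and we pass to homology.
\end{proof}

\begin{Theorem}\label{thm:duality}
If $x$ is non-critical, then $\Phi:C'_x\to C_x$ is an isomorphism of complexes of $\Lambda$-modules.
\end{Theorem}
\begin{proof}
Modulo $\frakm_\Lambda$, the map in degree $i$ is the composite
\[
H_i(Y,D'_\lambda)_x\to H_i(Y,\Dbar'_\lambda)_x\to H^i_c(Y,\Dbar_\lambda)_x^\vee\to H^i_c(Y,D_\lambda)_x^\vee .
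\]
The outer maps are bijective by assumption, and the middle one by Proposition \ref{prop:perfect}. The terms of both complexes are finite free, so Nakayama's lemma applies.
\end{proof}

\subsection{The $p$-adic adjoint $L$-function and its zeros}

Let $\calZ$ be either $\calE^b$ or $\calX^b$. Let $\Sp S\subset\calZ$ be an affinoid open in a slope-adapted piece, with structure map $\psi:\bbT\to S$. Put
\[
\scrH_i(\Sp S)=\{c\in H_i(C'\otimes_RS):\ tc=\psi(t)c\text{ for all }t\in\bbT\}.
\]
This module is finite over $S$ and commutes with flat base change. It does not depend on $h$, because increasing $h$ adds a summand on which $U-\psi(U)$ is invertible. So $\scrH_i$ is a coherent sheaf on $\calZ$.

Write $S_x$ for the completed local ring of $\calZ$ at $x$. After tensoring with $S_x$, only the summands $C_x$ and $C'_x$ contribute to $\psi$-eigenclasses or to $\psi$-coinvariants. It follows from \eqref{eq:bc} that the natural map
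\[
\scrM(\Sp S)\longrightarrow H_b(C\otimes_RS)\big/\big(t-\psi(t):t\in\bbT\big)
\]
is an isomorphism.

\begin{Definition}
Let $L_\calZ:\scrH_b\to\scrM$ be $\Phi$ followed by the projection to this quotient. The \textbf{$p$-adic adjoint $L$-function} is $\Ladj=L_{\calE^b}$. The \textbf{adjoint $L$-ideal} $\mathfrak L$ is the zeroth Fitting ideal of its cokernel.
\end{Definition}

For any morphism $L$ with target $\scrM$, the notation $L(x)\neq0$ means that $L$ is surjective at $x$. Thus $\Ladj(x)=0$ exactly when $\mathfrak L$ vanishes at $x$. The fibre of $\scrM$ at $x$ is dual to $H^b_c(Y,D_\lambda)[x]$, and the value of $L_\calZ(c)$ at $x$ is the functional
\begin{equation}\label{eq:fibre}
\phi\longmapsto[c(x),\phi].
\end{equation}
More generally, the eigenclasses of degree $b$ over $S$ form the module $\Hom_S(\scrM(\Sp S),S)$. So where $\scrM$ is invertible, $\mathfrak L$ is generated by the pairings of eigenclasses over $S$. This is the recipe of \cite[\S9.1]{Bel}, which is followed in \cite{LW}.

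The next lemma is a version for modules of the criterion for ramification by the Noether different \cite{AB}. Let $\Lambda\to S$ be a finite local homomorphism of noetherian local $E$-algebras with residue field $E$. For a finite $S$-module $M$, put
\[
M^\natural=\{m\in M\otimes_\Lambda S:\ (s\otimes1)m=(1\otimes s)m\text{ for all }s\in S\},
\]
and let $\mult:M\otimes_\Lambda S\to M$ be multiplication. The \emph{Noether different} is the ideal $\mathfrak d=\mult(S^\natural)$.

\begin{Lemma}\label{lem:different}
If $S$ is unramified over $\Lambda$, then $\mult(M^\natural)=M$. Otherwise $\mult(M^\natural)\subset\frakm_SM$.
\end{Lemma}
\begin{proof}
In the unramified case $\Lambda\to S$ is surjective, so $M^\natural=M\otimes_\Lambda S=M$.

In the ramified case there is a non-zero $\Lambda$-linear derivation $\delta:S\to E$. Let $m=\sum m_i\otimes s_i\in M^\natural$ and $s\in S$. Apply the map $M\otimes_\Lambda S\to M/\frakm_SM$ given by $m'\otimes s'\mapsto\delta(s')m'$ to the equality $\sum sm_i\otimes s_i=\sum m_i\otimes ss_i$. By the Leibniz rule we obtain $\delta(s)\mult(m)=0$ in $M/\frakm_SM$. Now choose $s$ with $\delta(s)\neq0$.
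\end{proof}

\begin{Theorem}\label{thm:zeros}
Let $x\in\calE^b$.
\begin{enumerate}
\item[(i)] If $\calZ\to\calU$ is ramified at $x$, then the fibre of $L_\calZ$ at $x$ is the zero map.
\item[(ii)] If $x$ is non-critical and $\calZ\to\calU$ is unramified at $x$, then $L_\calZ(x)\neq0$.
\item[(iii)] If $x$ is non-critical and $\scrM$ is free of rank $m$ over $\calE^b$ at $x$, then $\mathfrak L=\mathfrak d^m$ near $x$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The ring $S_x$ is generated over $\Lambda$ by Hecke operators. By \eqref{eq:bc}, the $\psi$-eigenclasses in $H_b(C_x\otimes_\Lambda S_x)$ therefore form the module $M_x^\natural$. So the completion of $L_\calZ$ at $x$ is the composite
\[
\scrH_b\otimes S_x\xrightarrow{\ \Phi\ }M_x^\natural\xrightarrow{\ \mult\ }M_x .
\]
Lemma \ref{lem:different} gives (i). If $x$ is non-critical, the first arrow is bijective by Theorem \ref{thm:duality}, and the lemma gives (ii). If moreover $M_x\simeq S_x^m$, the cokernel of the composite is $(S_x/\mathfrak d)^m$, which gives (iii).
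\end{proof}

\subsection{A derived $L$-function and \'etaleness}

An unramified eigenvariety may have singular image in the weight space. To detect this we differentiate along the weights. The resulting operators are those that arise at classical points from the Tor groups in \cite{HT}. In this subsection $\calU$ is smooth and $\calZ=\calX^b$.

Let $\partial$ be a derivation of $R$. Choose local bases of $C'$, and let $\dd$ be the matrix of its differential. Differentiating $\dd^2=0$ shows that $\partial(\dd)$ induces a map
\[
\nabla_\partial:H_i(C'\otimes_RS)\to H_{i-1}(C'\otimes_RS)
\]
for every $R$-algebra $S$. The same definition applies to any complex of finite free modules. If $f$ is a chain map, differentiating $f\dd=\dd f$ shows that $\nabla_\partial$ commutes with $f$ on homology. Hence $\nabla_\partial$ is independent of the bases and commutes with $\bbT$. It is linear in $\partial$, and differentiating $\dd^2=0$ twice gives $\nabla_\partial\nabla_{\partial'}=-\nabla_{\partial'}\nabla_\partial$.

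For $\ell\geq0$, writing $\mathscr T_\calU$ for the tangent sheaf, we obtain a morphism
\[
\Lder:\textstyle\bigwedge^\ell\wt^*\mathscr T_\calU\otimes\scrH_{b+\ell}\to\scrM,\qquad
\partial_1\wedge\dots\wedge\partial_\ell\otimes c\mapsto L_\calZ(\nabla_{\partial_1}\cdots\nabla_{\partial_\ell}c).
\]

\begin{Theorem}\label{thm:derived}
Let $x\in\calE^b$ be non-critical, and suppose that $H^i_c(Y,D_\lambda)_x=0$ for $i>b+\ell$. Then $\Lder(x)\neq0$ if and only if $\calX\to\calU$ is unramified at $x$ and $\calX$ is smooth at $x$ of dimension $\dim\Lambda-\ell$.
\end{Theorem}
\begin{proof}
Identify $C'_x$ with $C_x$ by Theorem \ref{thm:duality}. This complex lies in degrees $[b,b+\ell]$. We use \cite[Lemma 6.2]{CG}: the homology of such a complex over a regular local ring has codimension at most $\ell$, and in the case of equality the complex resolves $H_b$, which has depth $\dim\Lambda-\ell$. In particular, $\dim S_x\geq\dim\Lambda-\ell$.

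Suppose that $\Lder(x)\neq0$. Then $L_\calZ(x)\neq0$, so $S_x=\Lambda/J$ for some ideal $J$, by Theorem \ref{thm:zeros}(i). Moreover, there are $\partial_1,\dots,\partial_\ell$ and a chain $c\in C_{x,b+\ell}$ with $\dd c\in JC_x$, whose reduction $\bar c$ satisfies
\[
\nabla_{\partial_1}\cdots\nabla_{\partial_\ell}\bar c\neq0\quad\text{in }C_x\otimes_\Lambda E .
\]
On this reduction, $\nabla_\partial$ depends only on the value of $\partial$ at $\lambda$. Let $\xi$ be a tangent vector at $\lambda$ that kills $J$. Since $\dd\equiv0$ modulo $\frakm_\Lambda$, we have $\nabla_\xi\bar c=\xi(\dd c)=0$. By anticommutativity, no non-trivial linear combination of the $\partial_i(\lambda)$ can kill $J$. So the tangent space of $S_x$ has dimension at most $\dim\Lambda-\ell$. With the lower bound on $\dim S_x$, this shows that $S_x$ is regular of that dimension.

Conversely, suppose that $S_x=\Lambda/(g_1,\dots,g_\ell)$, where the $g_j$ are part of a regular system of parameters. By the quoted lemma, $C_x$ resolves $M_x$, and $M_x$ has depth $\dim S_x$. Thus $M_x\simeq S_x^m$ by the Auslander--Buchsbaum formula, and $C_x$ is a sum of $m$ Koszul complexes on the $g_j$. Each Hecke operator acts on $M_x$ by an element of $\Lambda$, so it acts on $C_x$ by that element up to homotopy. Hence all of $H_{b+\ell}(C_x\otimes S_x)=S_x^m$ consists of eigenclasses. The map $\nabla_{\partial_1}\cdots\nabla_{\partial_\ell}$ from this module to $M_x=S_x^m$ is multiplication by $\pm\det(\partial_ig_j)$. This is a unit for suitable $\partial_i$.
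\end{proof}

\subsection{Non-vanishing at classical points}

Let $\lambda$ be algebraic and dominant. Let $\pi$ be a cuspidal representation of $G(\A)$ that is cohomological with coefficients $V_\lambda$. Assume that $\pi_{\mathrm{fin}}^\Gamma\neq0$ and that $\frakn$ is the prime-to-$p$ conductor of $\pi$, so that $\pi_{\mathrm{fin}}^\Gamma\simeq\pi_p^{\Iw}$. By \cite{Fra} and strong multiplicity one \cite{JS}, the generalised eigenspace of $H_c^*(Y,V_\lambda)$ for the spherical eigenvalues of $\pi$ is
\[
H^*(\mathfrak g,\Gamma_\infty;\pi_\infty\otimes V_\lambda)\otimes\pi_p^{\Iw}.
\]
If $F$ has signature $(r_1,r_2)$, the lowest degree of the first factor is $b=r_1\lfloor n^2/4\rfloor+r_2\binom n2$. In this degree each character of $\pi_0(G(\R))$ occurs at most once (see \cite[\S\S3.1--3.2]{BR}).

A \emph{$p$-stabilisation} of $\pi$ is an eigensystem $x$ of $\bbT$ in this space in degree $b$. Then $H^b_c(Y,V_\lambda)_x\simeq(\pi_p^{\Iw})_x$, and we call $x$ \emph{regular} if this is a line. For $n=2$ this is the condition used in \cite{BW,LW}.

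\begin{Theorem}\label{thm:classical}
Let $x$ be a non-critical $p$-stabilisation of $\pi$. Then $x\in\calE^b$. Near $x$ the sheaf $\scrM$ is invertible on $\calE^b$, and $\mathfrak L=\mathfrak d$. Moreover,
\[
\Ladj(x)\neq0\iff\calE^b\to\calU\text{ is unramified at }x\iff x\text{ is regular.}
\]
\end{Theorem}
\begin{proof}
Non-criticality gives $x\in\calE^b$ and $M_x/\frakm_\Lambda M_x\simeq(\pi_p^{\Iw})_x^\vee$.

We claim that the eigenspace $\pi_p^{\Iw}[x]$ is a line, even if $x$ is not regular. Let $\mathcal H$ be the Iwahori--Hecke algebra of $G(\Q_p)$, and let $\mathcal A$ be the commutative subalgebra generated by the $[\Iw u_{v,i}\Iw]^{\pm1}$. If $\chi$ is the character of $\mathcal A$ given by $x$, then
\[
\pi_p^{\Iw}[x]=\Hom_{\mathcal H}(\mathcal H\otimes_{\mathcal A}\chi,\ \pi_p^{\Iw}).
\]
The induced module is the space of Iwahori invariants of an unramified principal series \cite[\S1]{HKP}. A principal series has only one generic constituent, counted with multiplicity \cite{Rod}. Since $\pi_p$ is generic, the claim follows.

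By Nakayama's lemma, $M_x$ is cyclic over the local ring $S_x$ of $\calE^b$. It is also faithful, so $M_x\simeq S_x$. Therefore $\dim_ES_x/\frakm_\Lambda S_x=\dim(\pi_p^{\Iw})_x$, which proves the second equivalence. The remaining assertions follow from Theorem \ref{thm:zeros}.
\end{proof}

\section{The Bianchi case}\label{s:bianchi}

In this section $n=2$ and $F=K$ is imaginary quadratic, so $d=3$. We take $b=1$. For all coefficients, $H^0_c(Y,-)$ and $H^3(Y,-)$ vanish. Hence $H^1_c(Y,-)$ is left exact and $H^2(Y,-)$ is right exact.

\subsection{The Atkin--Lehner map and the boundary}

Let $\varpi$ be a finite id\`ele generating $\frakn\prod_{v\mid p}v$, and put $\tau=\diag(1,\varpi)$. Consider the anti-involution $\gamma^\dagger=\tau\,{}^t\gamma\,\tau^{-1}$. It preserves $\Gamma$ and $\Xi$, fixes diagonal matrices, and exchanges $N_0$ and $\Nbar_1$. So it identifies $D'_\kappa$ with $D_\kappa$, and the right action of $\gamma$ with the left action of $\gamma^\dagger$. It also fixes the double cosets generating $\bbT$.

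The map $\iota(g)={}^tg^{-1}\tau^{-1}$ satisfies $\iota(g\gamma)=\iota(g)(\gamma^\dagger)^{-1}$, and descends to $Y$. Combined with Poincar\'e duality, it gives Hecke-equivariant isomorphisms
\begin{equation}\label{eq:AL}
H_i(Y,D'_\kappa)\simeq H^{3-i}(Y,D_\kappa),\qquad H_i(Y,\Dbar'_\lambda)\simeq H^{3-i}(Y,\Dbar_\lambda).
\end{equation}
Our pairing thus becomes a pairing between $H^2(Y,D_\kappa)$ and $H^1_c(Y,D_\kappa)$. Write $\kappa=(\kappa_1,\kappa_2)$ according to the two diagonal entries, and let $z,z'$ be the lower left entries on two copies of $\Nbar_1$. The kernel function is
\begin{equation}\label{eq:kernel}
(\kappa_1/\kappa_2)(1+zz'/\varpi).
\end{equation}
The weight space of \cite{LW} is the locus $\kappa_2=1$, and for split $p$ this is their kernel function.

\begin{Definition}
An eigensystem $x$ is \textbf{Eisenstein} if $x(T_\frakq)\to2$ as the prime $\frakq$ tends to $1$ in the ray class group of conductor $\frakn p^\infty$. Here $T_\frakq$ is the usual Hecke operator.
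\end{Definition}

For example, $x$ is Eisenstein if $\frakq\mapsto x(T_\frakq)$ is a sum of two continuous characters of this group.

\begin{Lemma}\label{lem:cusp}
The eigensystem of a cohomological cuspidal representation $\pi$ is not Eisenstein.
\end{Lemma}
\begin{proof}
Suppose that it is. Let $\rho$ be the semisimple Galois representation attached to $\pi$ \cite{HLTT}. By Chebotarev's theorem, $\rho$ has trace $2$ on the absolute Galois group of the ray class field of conductor $\frakn p^\infty$. It is semisimple on this normal subgroup, hence trivial on it. So $\rho$ is a sum of two characters. Its Frobenius polynomials are defined over a number field, so these characters come from algebraic Hecke characters \cite{Hen}. This contradicts the cuspidality of $\pi$, by \cite{JS}.
\end{proof}

\begin{Lemma}\label{lem:boundary}
Let $x$ be a non-Eisenstein eigensystem of finite slope, let $\lambda$ be any weight, and let $V$ be $D_\lambda$ or $\Dbar_\lambda$.
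\begin{enumerate}
\item[(i)] The system $x$ does not occur in the boundary cohomology of $V$. Hence $H^i_c(Y,V)_x=H^i(Y,V)_x$, and this space vanishes unless $i\in\{1,2\}$.
\item[(ii)] Writing $h^i(V)$ for its dimension, we have $h^1(V)=h^2(V)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $V^\circ$ be the unit ball of $V$, and fix $s\geq1$. Choose $m\geq s$ so large that the principal congruence subgroup of level $\frakn p^m$ is neat and acts trivially on $V^\circ/p^s$. At that level the Borel--Serre boundary is a union of tori $\C/\mathfrak a$, with $\mathfrak a$ a fractional ideal.

Let $\frakq=(a)$ with $a\equiv1\bmod\frakn p^m$. Then $T_\frakq$ preserves each torus, where it is the sum of the pullback and the transfer along multiplication by $a$. Both are the identity on cohomology with constant coefficients killed by $p^s$. By the Hochschild--Serre spectral sequence, $(T_\frakq-2)^3$ kills $H^i(\partial Y,V^\circ/p^s)$ for $i\leq2$. So it maps $H^i(\partial Y,V^\circ)$ into $p^sH^i(\partial Y,V^\circ)$.

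The projection to the slope-$\leq h$ part is continuous on cochains. Hence the image of $H^i(\partial Y,V^\circ)$ in $H^i(\partial Y,V)^{\leq h}$ is a lattice. Any eigensystem $y$ in this space thus satisfies $|y(T_\frakq)-2|^3\leq p^{-s}$. Since $s$ was arbitrary, $y$ is Eisenstein. The other assertions follow from the boundary exact sequence.

(ii) For $\Dbar_\lambda$, use Proposition \ref{prop:perfect} and \eqref{eq:AL}. For $D_\lambda$, take a connected slope-adapted neighbourhood $\Sp R$ of $\lambda$ in $\calW$. It contains a generic weight, where the cone of $\Phi:C'\to C$ is acyclic by Lemma \ref{lem:radical} and Proposition \ref{prop:perfect}. The homology of the cone is therefore torsion over the domain $R$. So $C_x$ and $C'_x$ have the same Euler characteristic. By (i) and \eqref{eq:AL}, this says that $h^2(D_\lambda)-h^1(D_\lambda)=h^1(D_\lambda)-h^2(D_\lambda)$.
\end{proof}

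In particular, for cuspforms Definition \ref{def:nc} agrees with the definitions in \cite{BW,LW}.

\subsection{The zero locus}

\begin{Theorem}\label{thm:bianchi}
\begin{enumerate}
\item[(i)] Let $x\in\calE^1$ be non-Eisenstein. Then $\Ladj(x)\neq0$ if and only if $x$ is non-critical and $\calE^1\to\calU$ is unramified at $x$.
\item[(ii)] Let $x$ be any $p$-stabilisation of a cuspidal representation of tame conductor $\frakn$, with weight in $\calU$. Then $x\in\calE^1$, and $\Ladj(x)\neq0$ if and only if $x$ is non-critical and regular.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) By Theorem \ref{thm:zeros}, it remains to show that $\Ladj(x)\neq0$ forces $x$ to be non-critical. If the map $H^1_c(Y,D_\lambda)_x\to H^1_c(Y,\Dbar_\lambda)_x$ had a kernel, that kernel would contain a non-zero eigenclass $\phi$. Every functional \eqref{eq:fibre} would kill $\phi$, contrary to $\Ladj(x)\neq0$. So the map is injective. The corresponding map in degree $2$ is surjective by right exactness. Lemma \ref{lem:boundary} now gives
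\[
h^1(D_\lambda)\leq h^1(\Dbar_\lambda)=h^2(\Dbar_\lambda)\leq h^2(D_\lambda)=h^1(D_\lambda).
\]
Both maps are therefore bijective. By Lemma \ref{lem:boundary}(i) and \eqref{eq:AL}, $x$ is non-critical.

(ii) By Lemmas \ref{lem:cusp} and \ref{lem:boundary}, we have $h^1(D_\lambda)=h^2(D_\lambda)\geq h^2(V_\lambda)>0$. So $x\in\calE^1$. Now combine (i) with Theorem \ref{thm:classical}.
\end{proof}

Over a curve, Lee and Wu use the Hecke algebra of the parabolic cohomology in degree $1$, which can be a proper quotient of ours. The criterion holds for that algebra as well.

\begin{Corollary}\label{cor:curve}
Let $\calU$ be a smooth curve, for example the parallel weight space. Let $x$ be non-Eisenstein and non-critical. Write $H^i$ for the completion of $H^i_{\mathrm{par}}(Y,D_\kappa)^{\leq h}$ at $x$, assume that $H^1\neq0$, and let $S\subset\End_\Lambda(H^1)$ be the Hecke algebra. Then the pairing
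\[
(H^2/\mathrm{torsion})\times H^1\to\Lambda
\]
is perfect. Its $L$-ideal in the sense of \cite[\S9.1]{Bel} is the unit ideal if and only if $S$ is \'etale over $\Lambda$.
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:boundary} and Nakayama's lemma, the boundary cohomology over $\Lambda$ vanishes at $x$. So $H^1=\Hom_\Lambda(M_x,\Lambda)$, and $H^2\simeq M_x$ by Theorem \ref{thm:duality}. As $\Lambda$ is a discrete valuation ring, the first assertion follows.

Put $M=M_x/\mathrm{torsion}$. The $L$-ideal is generated by the elements $\phi(\mult(c))$, with $\phi\in\Hom_S(M,S)$ and $c\in M^\natural$. If $S$ is \'etale, then $S=\Lambda$ and these generate the unit ideal. Otherwise $S$ is ramified, since it is flat, and they lie in $\frakm_S$ by Lemma \ref{lem:different}.
\end{proof}

\subsection{Companions and unramified zeros}

We now describe the critical points. For each of the two embeddings $\sigma:K\to E$, put $z_\sigma=\sigma(z)$ and $k_\sigma=k_{\sigma,1}-k_{\sigma,2}$. Let $\Sigma=\{\sigma:k_\sigma\in\Z_{\geq0}\}$. For $\sigma\in\Sigma$, define a character of $T^+$ by
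\[
(s_\sigma\lambda)(t)=\lambda(t)\,\sigma(t_2/t_1)^{k_\sigma+1},\qquad t=\diag(t_1,t_2).
\]
We use this character to form $A_{s_\sigma\lambda}$ and $D_{s_\sigma\lambda}$. Compared with \S\ref{s:eigen}, this multiplies $U_{v,1}$ by $\sigma(\varpi_v)^{k_\sigma+1}$, where $v$ is the place defined by $\sigma$. By Bol's identity, the theta operator
\[
\theta_\sigma=(\partial/\partial z_\sigma)^{k_\sigma+1}:A_\lambda\to A_{s_\sigma\lambda}
\]
is $\Xi$-equivariant. We say that $x$ \emph{has a companion} if it occurs in $H^1_c(Y,D_{s_\sigma\lambda})$ for some $\sigma\in\Sigma$.

\begin{Proposition}\label{prop:theta}
A non-Eisenstein point $x\in\calE^1$ is critical if and only if it has a companion.
\end{Proposition}
\begin{proof}
Let $I\subset A_\lambda$ be the closure of the image of $\Phi$. Its dual is $\Dbar_\lambda$, by the Hahn--Banach theorem. The function \eqref{eq:kernel} is killed by $\theta_\sigma$ for $\sigma\in\Sigma$, and hence so is $I$. Differentiating \eqref{eq:kernel} at $z'=0$ shows that $I$ contains every monomial in $z_\sigma,z_{\bar\sigma}$ killed by these operators. Consider the complex of $\Xi$-modules
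\[
0\to I\to A_\lambda\to\bigoplus_{\sigma\in\Sigma}A_{s_\sigma\lambda}\to A_{s_\sigma s_{\bar\sigma}\lambda}\to0,
\]
where the last term is present only if $|\Sigma|=2$.

Up to a scalar, $u^m$ acts by $f(z)\mapsto f(p^mz)$. For large $m$, it turns every $r$-analytic function into a single power series in $z_\sigma,z_{\bar\sigma}$ converging on a polydisc of radius greater than $1$. On such series the complex is exact, by termwise integration and the description of $I$. So the cohomology of the complex is killed by $u^m$, and hence by $\Iw u^m\Iw$.

Apply the exact functor $C_i(-)$. Then $U^m$ kills the cohomology, so the slope-$\leq h$ part is exact. Dualising, we see that
\begin{equation}\label{eq:BGG}
0\to C^\bullet(D_{s_\sigma s_{\bar\sigma}\lambda})\to\bigoplus_{\sigma\in\Sigma}C^\bullet(D_{s_\sigma\lambda})\to C^\bullet(D_\lambda)\to C^\bullet(\Dbar_\lambda)\to0
\end{equation}
is exact on slope-$\leq h$ parts.

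Each theta operator has dense image. Its transpose is therefore injective, and induces an injection on $H^1_c$. A companion thus gives a non-zero class in $H^1_c(Y,D_\lambda)_x$ that dies in $H^1_c(Y,\Dbar_\lambda)$, so $x$ is critical.

If there is no companion, then $x$ does not occur in $H^1_c(Y,D_{s_\sigma s_{\bar\sigma}\lambda})$ either, by the same injectivity. By Lemma \ref{lem:boundary}, it occurs in no cohomology group of the first two terms of \eqref{eq:BGG}. Hence $x$ is non-critical.
\end{proof}

As on the eigencurve \cite[Chapter 9]{Bel}, theta operators produce zeros that are not explained by ramification.

\begin{Proposition}\label{prop:example}
Suppose that $p=\frakp\overline{\frakp}$ splits and that $\calU=\calW$. For a suitable $\frakn$, there is a point $x\in\calE^1$ at which $\wt$ is unramified and $\Ladj(x)=0$.
\end{Proposition}
\begin{proof}
Take a non-CM elliptic curve over $\Q$ with good supersingular reduction at $p$ and conductor prime to the discriminant of $K$. Let $x_0$ be the base change to $K$ of one of its $p$-stabilisations. It is regular and has slope $1/2$ at both primes above $p$, so it is non-critical by the control theorem. By Theorem \ref{thm:classical}, every point $y$ near $x_0$ has a one-dimensional generalised eigenspace in $H^1_c$.

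By $p$-adic base change \cite[\S3]{BW}, $x_0$ varies over the parallel weight space. We can therefore choose such a $y$ with slope $1/2$ at $\frakp$ and with parallel weight $-k-2$, where $k\geq0$ is an integer.

Let $\sigma$ be the embedding belonging to $\frakp$. Let $\lambda$ be the weight with $k_\sigma=k$ such that $s_\sigma\lambda$ restricts to $\wt(y)$ on $T_0$. Then $\Sigma=\{\sigma\}$. Let $x$ be obtained from $y$ by multiplying the eigenvalue of $U_{\frakp,1}$ by $p^{k+1}$. By \eqref{eq:BGG} we have an exact sequence
\[
0\to H^1_c(Y,D_{s_\sigma\lambda})_x\to H^1_c(Y,D_\lambda)_x\to H^1_c(Y,\Dbar_\lambda)_x,
\]
whose first term is a line.

We show that the last term vanishes. The action on $\Dbar_\lambda$ at $\frakp$ extends to $\GL_2(\Q_p)$ through a twist of $\mathrm{Sym}^k$ by a unit-valued character of the determinant, compatibly with $u_{\frakp,1}$. Integral matrices then preserve a lattice. In the Iwahori--Hecke algebra we have $U_{\frakp,1}=WT_s$, where $W=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ and $T_s$ is the operator of the simple reflection. Since $W^2$ acts by $p^k$ and $(T_s-p)(T_s+1)=0$, the operator
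\[
p^{k+1}U_{\frakp,1}^{-1}=(T_s-p+1)W
\]
preserves integral cohomology. So the slopes of $U_{\frakp,1}$ on $H^1_c(Y,\Dbar_\lambda)^{\leq h}$ are at most $k+1$, whereas $x$ has slope $k+3/2$ at $\frakp$.

Thus $H^1_c(Y,D_\lambda)_x$ is a line. Hence $M_x$ is cyclic over $\Lambda$, and $\wt$ is unramified at $x$. This line maps to zero in $H^1_c(Y,\Dbar_\lambda)$, so $\Ladj(x)=0$ by \eqref{eq:fibre}.
\end{proof}

\section{Adjoint $L$-values}\label{s:values}

We return to general $n$ and $F$, and compute $\Ladj$ at classical points. Throughout, $\pi$ is as in Theorem \ref{thm:classical} and is unramified at $p$.

\subsection{The pairing of $p$-stabilised vectors}

Fix $v\mid p$ and drop it from the notation. Define commuting invertible operators $X_1,\dots,X_n$ on $\pi_v^{\Iw}$ by
\[
X_1\cdots X_i=q^{-i(n-i)/2}\,[\Iw u_i\Iw].
\]
They act on $\widetilde\pi_v^{\Iw}$ by transposition. Since $\pi_v$ is generic, it is an irreducible principal series. The joint eigenvalues of the $X_i$, with multiplicity, are therefore the $n!$ orderings of the Satake parameters. So a $p$-stabilisation gives an ordering $\alpha=(\alpha_1,\dots,\alpha_n)$, and it is regular at $v$ exactly when the $\alpha_i$ are distinct. Put
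\[
P_v(X)=\prod_{i<j}(1-\alpha_jX_i^{-1}).
\]
For $n=2$, applying $P_v$ to a spherical vector gives the usual $p$-stabilisation.

\begin{Proposition}\label{prop:local}
Suppose that the $\alpha_i$ are distinct. Let $w\in\pi_v$ and $w'\in\widetilde\pi_v$ be spherical vectors with $\langle w',w\rangle=1$. Then $P_vw$ and $P_vw'$ lie in the $\alpha$-eigenspaces, and
\[
[\GL_n(\calO_v):\Iw]\cdot\langle P_vw',P_vw\rangle=\prod_{i<j}\Big(1-\frac{\alpha_j}{\alpha_i}\Big)\Big(q-\frac{\alpha_j}{\alpha_i}\Big).
\]
\end{Proposition}
\begin{proof}
Write $w=\sum_{s\in\mathfrak S_n}w_s$, where $X_iw_s=\alpha_{s(i)}w_s$. If $s\neq1$, then $s(i)>i$ for some $i$, so $P_vw_s=0$. Thus $P_vw=P_v(\alpha)w_1$, and similarly for $w'$. It follows that
\[
\langle P_vw',P_vw\rangle=P_v(\alpha)^2\langle w',w_1\rangle.
\]

For $m_1\geq\dots\geq m_n\geq m_{n+1}=0$, put $t_m=\prod_iu_i^{m_i-m_{i+1}}$ and $\rho(m)=\frac12\sum_{i<j}(m_i-m_j)$. Then $X^m=q^{-\rho(m)}[\Iw t_m\Iw]$, and this double coset has degree $q^{2\rho(m)}$. Let $Q(Z)=\sum_sZ^{\operatorname{length}(s)}$. Macdonald's formula for the spherical function \cite[\S5]{HKP} gives
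\[
\langle w',X^mw\rangle=q^{\rho(m)}\langle w',t_mw\rangle
=\frac1{Q(q^{-1})}\sum_{s\in\mathfrak S_n}\ \prod_i\alpha_{s(i)}^{m_i}\prod_{i<j}\frac{1-q^{-1}\alpha_{s(j)}/\alpha_{s(i)}}{1-\alpha_{s(j)}/\alpha_{s(i)}}.
\]
The left side equals $\sum_s\langle w',w_s\rangle\prod_i\alpha_{s(i)}^{m_i}$. Distinct characters of a monoid are linearly independent, so we may compare the terms with $s=1$:
\[
P_v(\alpha)\langle w',w_1\rangle=Q(q^{-1})^{-1}\prod_{i<j}(1-q^{-1}\alpha_j/\alpha_i).
\]
Finally, the index of $\Iw$ is $Q(q)=q^{n(n-1)/2}Q(q^{-1})$.
\end{proof}

\subsection{The interpolation formula}

Let $Y_0$ be the locally symmetric space of level $\Gamma^pG(\Z_p)$, and let $x$ be a $p$-stabilisation of $\pi$. Fix generators of the archimedean cohomology of $\pi$ and $\widetilde\pi$, with the signs determined by $x$. The essential Whittaker vectors then define classes
\[
\phi\in H^b_c(Y_0,V_\lambda),\qquad \phi'\in H^{d-b}(Y_0,V_\lambda^\vee)=H_b(Y_0,V_\lambda^\vee).
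\]
Balasubramanyam and Raghuram \cite[\S\S2--3]{BR} prove that
\begin{equation}\label{eq:BR}
\langle\phi',\phi\rangle_{Y_0}=c(\pi)\,L(\ad^0\pi,1)\neq0 .
\end{equation}
The constant $c(\pi)$ depends only on $F$, the tame level, the components of $\pi$ at $\frakn\infty$ and the chosen generators. For Bianchi forms this is the formula of Urban \cite{Urb95} used in \cite{LW}.

Pull both classes back to $Y$, and put $\phi_x=\prod_{v\mid p}P_v\,\phi$ and $\phi'_x=\prod_{v\mid p}P_v\,\phi'$.

\begin{Theorem}\label{thm:formula}
Let $x$ be non-critical.
\begin{enumerate}
\item[(i)] If $x$ is regular, then $\scrH_b$ and $\scrM$ are invertible on $\calE^b$ near $x$. The classes $\phi'_x$ and $\phi_x$ are bases of the fibres of $\scrH_b$ and $\scrM^\vee$ at $x$, and
\[
\Ladj(\phi'_x)(\phi_x)=\Eul_p(x)\,c(\pi)\,L(\ad^0\pi,1).
\]
\item[(ii)] If $x$ is not regular, then the fibre of $\Ladj$ at $x$ is zero, and $\Eul_p(x)=0$.
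\end{enumerate}
\end{Theorem}
\begin{proof}
Part (ii) follows from Theorems \ref{thm:classical} and \ref{thm:zeros}(i), and from the definition of $\Eul_p$.

For (i), Theorem \ref{thm:classical} shows that $S_x$ is a quotient of $\Lambda$ and that $M_x\simeq S_x$. By Theorem \ref{thm:duality}, the completed stalk of $\scrH_b$ is then all of $H_b(C'_x)\simeq S_x$. So both sheaves are invertible near $x$. By non-criticality, the fibres of $\scrH_b$ and $\scrM^\vee$ are $H_b(Y,V_\lambda^\vee)_x$ and $H^b_c(Y,V_\lambda)_x$.

By \eqref{eq:fibre} and Lemma \ref{lem:radical}(ii), the left side of the formula is the Poincar\'e pairing $\langle\phi'_x,\phi_x\rangle_Y$. After division by the degree $[G(\Z_p):\Iw]$ of $Y\to Y_0$, this pairing is the restriction of a $G(\Q_p)$-invariant pairing on $\widetilde\pi_p\times\pi_p$, whose value on the spherical vectors is $\langle\phi',\phi\rangle_{Y_0}$. Proposition \ref{prop:local}, applied at each $v\mid p$, gives
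\[
\langle\phi'_x,\phi_x\rangle_Y=\Eul_p(x)\,\langle\phi',\phi\rangle_{Y_0},
\]
and the formula follows from \eqref{eq:BR}. Since $\pi_v$ is an irreducible principal series, no ratio $\alpha_{v,j}/\alpha_{v,i}$ equals $q_v$. Hence $\Eul_p(x)\neq0$, and both classes are non-zero.
\end{proof}

\begin{Remark}
To obtain a function, choose generators $e'$ of $\scrH_b$ and $e$ of $\scrM^\vee$ near $x$. At any point $y$ of this neighbourhood that satisfies the hypotheses of (i), write $\phi'_y=\Omega'_ye'(y)$ and $\phi_y=\Omega_ye(y)$. The function $e(\Ladj(e'))$ then takes the value $\Eul_p(y)\,c(\pi_y)\,L(\ad^0\pi_y,1)/(\Omega_y\Omega'_y)$ at $y$. So the $p$-adic error terms in formulae of this kind come only from the choice of generators.
\end{Remark}

\end{document}
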